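# EQUATIONS OF MOTION OF THE MASS CENTERS IN A SCALAR THEORY OF GRAVITATION: ARBITRARY BODIES AND ALL ORDERS IN THE SEPARATION PARAMETER

Claude

*Autonomous unpublished manuscript*

*Abstract.* The post-Newtonian (PN) equations of motion of the mass centers in Arminjon's scalar theory are known explicitly up to the order $\eta^3$ in the separation parameter, for spherical bodies in slow rigid rotation. We extend them to all orders in $\eta$, for fluid bodies of any shape and internal motion, in both versions of the theory. In the second version the expansion converges, with an explicit remainder bound. In the first, it is an asymptotic expansion whose coefficients are finite-part integrals. The equations at the order $\eta^3$ are written out for rapidly rotating, flattened bodies. In the second version they are also written out for an arbitrary interior, and sphericity is deduced from the dynamics for nonrotating polytropes. Contrary to a recent claim, the binding energies cannot be absorbed into the masses.

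Short Title: *Motion of arbitrary bodies in a scalar theory of gravitation*

## 1. INTRODUCTION

Celestial bodies are flattened by rotation and deformed by tides, and a relativistic celestial mechanics should say how this affects their orbits. At the first PN approximation, the answer is known to all multipole orders in general relativity [8, 9] and in scalar-tensor theories [10]. For metric theories with a preferred frame, the leading effects of the internal structure are also known [7, 11]. These works do not cover Arminjon's scalar theory. In that theory free motion is not geodesic, and in its first version (v1) the space metric depends on the direction of gravity.

For v1, the general form of the equations of the mass centers was found in Ref. 1. Ref. 2 introduced an asymptotic framework for the separation parameter $\eta$ and obtained explicit equations up to $\eta^3$. They violate the weak equivalence principle [3], which led to a second version (v2) with an isotropic space metric [4]. Explicit equations for v2, again up to $\eta^3$, appeared in 2026 [5].

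Both sets of explicit equations assume that the bodies are spherical and rotate slowly and rigidly at all times. A fluid that rotates or feels a tide does not stay spherical, and we shall see that the flattening can contribute more than the terms of order $\eta^3$. Moreover, the expansion of the metric used for v1 [2, Eq. (A21)] is singular at the center of each body, and its formal continuation produces divergent integrals.

*The aim of this paper* is: **i**) to obtain the expansion to every order in $\eta$, for arbitrary bodies and for both versions; **ii**) to write out the order $\eta^3$ without assuming sphericity, with an error estimate over orbital times; **iii**) to decide whether the dependence on the structure can be removed by redefining the masses or the centers. The center of energy and the virial identities that we use are standard tools [6, 7]. The energy estimate of the last theorem follows the method used for the stability of isolated stars [13].

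*Section 2* sets the framework. *Section 3* gives equations that are exact in $\eta$, and *Section 4* expands them. *Section 5* contains the explicit equations, and *Section 6* compares them with the earlier ones. *Section 7* concludes. The proofs are in the *Appendix*.

## 2. THE LOCAL EQUATIONS AND THE ASYMPTOTIC FRAMEWORK

We work in the preferred frame and set $\lambda=1/c^2$. Each field is written $f_0+\lambda f_1$, and we compute with the rule $\lambda^2=0$. The coefficients of $1$ and $\lambda$ in an equation are then exactly the two equations of the asymptotic PN scheme [1]. Any quantity multiplied by $\lambda$ is a zero-order (Newtonian) quantity.

Let $\rho$ be the coordinate rest-mass density, $\mathbf u$ the velocity, $p$ the pressure and $\Pi$ the specific internal energy of a barotropic fluid. Let $U=\mathrm{N.P.}[\rho]$ be the Newtonian potential, and $W_{\rm tot}=\frac G2\int\rho' r$. A prime refers to the integration point, with $r=|\mathbf x-\mathbf x'|$ and $\mathbf n=(\mathbf x-\mathbf x')/r$. The space metric is $\delta_{ij}+2\lambda k_{ij}$, where $k=U\,h(\nabla U)$ and

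$$\text{v1: } h_{ij}(\mathbf X)=X_iX_j/\mathbf X^2,\ \ \kappa=1;\qquad \text{v2: } h_{ij}=\delta_{ij},\ \ \kappa=-1 .$$

The local equations of both versions are $\partial_t\rho+\operatorname{div}\rho\mathbf u=0$ and

$$\partial_t\pi_i+\partial_j(\pi_iu^j)+\partial_i\hat p=\sigma\,\Phi_{,i}+\lambda\left(S^{jk}k_{jk,i}+\rho u^j\partial_tk_{ij}\right),\tag{2.1}$$

where $S^{jk}=\rho u^ju^k+p\delta^{jk}$ and

$$\sigma=\rho\left[1+\lambda(\tfrac12\mathbf u^2+\Pi+\kappa U)\right],\qquad \Phi=\mathrm{N.P.}[\sigma]+\lambda\,\partial_t^2W_{\rm tot},$$

$$\boldsymbol\pi=\rho\mathbf u\left[1+\lambda(\tfrac12\mathbf u^2+\Pi+U)\right]+\lambda(p\mathbf u+2\rho k\mathbf u).$$

For v2, these are Eqs. (13) and (17)–(22) of Ref. 5, with $\hat p=p(1+2\lambda U)$. For v1, they are Eqs. (2.24)–(2.31) and (4.15) of Ref. 1, with $\hat p=p$. To see this, use $2k\nabla p-2\rho U\nabla U=-2\rho k\,D\mathbf u/Dt$, which follows from Euler's equation and $k\nabla U=U\nabla U$.

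As in the earlier works, we take a solution as given. The bodies have disjoint compact supports and their zero-order fields are $C^1$. The first-order equations may hold in the sense of distributions. In v1 we also assume that the critical points of $U$ and of the self-potential that lie in a body are interior and nondegenerate, and that the zero-order fields are smooth near them. Then $k$ has integrable first derivatives.

In body $(a)$ we write $U=U_a+V$ for the self and external parts, and $W$ for the external part of $W_{\rm tot}$. Integrals extend over that body, and the label $a$ is often omitted. We define the mass and the center by

$$e=\rho\left[1+\lambda(\tfrac12\mathbf u^2+\Pi-\tfrac12U_a)\right],\qquad m=\int e,\qquad m\mathbf z=\int e\,\mathbf x .\tag{2.2}$$

Let $M$ and $\mathbf w$ be the zero-order parts of $m$ and $\dot{\mathbf z}$, and set

$$\mathbf y=\mathbf x-\mathbf z,\quad \mathbf v=\mathbf u-\mathbf w,\quad \varepsilon=\tfrac12\!\int\!\rho U_a,\quad T=\tfrac12\!\int\!\rho\mathbf v^2,\quad \mathcal P=\!\int\! p .$$

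At the order zero, $\int\rho\mathbf y=\int\rho\mathbf v=0$. A ring, as in $\mathring U_a$, denotes the time derivative at fixed $\mathbf y$.

Following Ref. 2, we consider a family of systems with fixed masses, whose initial positions scale as $\eta^{-1}$ and whose initial translation velocities scale as $\eta^{1/2}$. We fix $t_*$ such that the corresponding Newtonian point-mass motion has no collision for $0\le t\le t_*\eta^{-3/2}$. All estimates are uniform on this interval. We assume:

**(B)** *Each zero-order body stays within a fixed distance of its center, and $\rho$, $p$, $\mathbf v$ stay bounded, uniformly in $\eta$. In v1, the conditions at the critical points also hold uniformly.*

The distances then remain of order $\eta^{-1}$, and $\mathbf w=O(\eta^{1/2})$. Indeed, as long as the distances have that order, the Newtonian force is the point-mass force up to $O(\eta^4)$. In the variables $\eta\mathbf z$ and $\eta^{3/2}t$, this is an $O(\eta^2)$ perturbation of a collision-free solution, and Gronwall's lemma closes the argument.

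## 3. THE EQUATIONS OF THE MASS CENTERS FOR ARBITRARY SEPARATION

Let $\chi=\rho[(\kappa+\frac12)U_a+\kappa V]$, and let $B$ be the Newtonian potential of the densities $\chi$ of the other bodies. Let

$$\mathbf F=G\sum_{b\ne a}\iint e\,e'\,\nabla\frac1r\tag{3.1}$$

be the Newtonian force between the densities $e$.

**Theorem 1.** *In both versions, for bodies of any shape, internal motion and separation, $\dot m=\lambda\int\rho\,\mathbf u\cdot\nabla V$, and the vector*

$$\mathbf P=m\dot{\mathbf z}+\lambda\int\rho\left[(2U_a+V)\mathbf u+2k\mathbf u-\mathbf y\,(\mathbf u\cdot\nabla V)-\nabla\partial_tW\right]\tag{3.2}$$

*satisfies*

$$\dot{\mathbf P}=\mathbf F+\lambda\int\left[\chi\nabla V+\rho\nabla B-\rho(\mathbf u\cdot\nabla)\nabla\partial_tW+S^{jk}\nabla k_{jk}+\rho(\partial_tk)\mathbf u\right].\tag{3.3}$$

Here the first-order matter fields enter only through $m$, $\mathbf z$ and the multipole moments of $e$. The external fields are integrals over the other bodies that contain no time derivative:

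$$V=G\!\int\!\frac{\rho'}r,\quad B=G\!\int\!\frac{\chi'}r,\quad \partial_tV=-G\!\int\!\rho'\mathbf u'\!\cdot\!\nabla\frac1r,\quad \partial_tW=-\frac G2\!\int\!\rho'\mathbf u'\!\cdot\!\nabla r .\tag{3.4}$$

By (2.2), the rest-mass center $\mathbf a$ used in Refs. 1–5 is given by

$$\mathbf z-\mathbf a=\frac\lambda M\int\rho\left(\mathbf w\cdot\mathbf v+\tfrac12\mathbf v^2+\Pi-\tfrac12U_a\right)\mathbf y .\tag{3.5}$$

The initial values of $\mathbf z$ and $\dot{\mathbf z}$ follow from those of the matter fields by (2.2) and (A2).

## 4. EXPANSION TO ALL ORDERS IN THE SEPARATION PARAMETER

Let bodies $(a)$ and $(b)$ lie in balls of radii $r_a$, $r_b$ about their centers. Set $\mathbf R=\mathbf z_a-\mathbf z_b$ and $\theta=(r_a+r_b)/R$, so that $\theta=O(\eta)$.

**Theorem 2.** *(a) Suppose that $\theta<1$. Let $f'$ be integrable on body $(b)$, let $\nu=\pm1$, and let $\partial_J$ be a Cartesian derivative of order $j$. Throughout body $(a)$,*

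$$\int f'\,\partial_Jr^\nu=\sum_{l=0}^n\frac1{l!}\int f'\,[(\mathbf y-\mathbf y')\cdot\nabla_R]^l\,\partial_JR^\nu+E_n,\tag{4.1}$$

$$|E_n|\le\frac{(n+j+1)!}{(n+1)!}\;\frac{\theta^{n+1}}{(1-\theta)^{j+1}}\;R^{\nu-j}\int|f'| .\tag{4.2}$$

*In v2, substituting (4.1) into (3.1)–(3.4) therefore gives absolutely convergent multipole series for $\mathbf P$ and $\dot{\mathbf P}$.*

*(b) In v1, the same holds for the terms that do not contain $h$. The other terms are sums of integrals $\int f\,\Psi(\nabla U)$, where $\Psi$ is a component of $h$ or of its first derivative, and $f$ is a product of internal and external fields. Under (B), for every $n$ and bounded $f$ with bounded derivatives near the critical points,*

$$\int f\,\Psi(\nabla U)=\sum_{|\alpha|\le n}\frac1{\alpha!}\,\mathrm{Pf}\!\int f\,(\nabla V)^\alpha\,(\partial^\alpha\Psi)(\nabla U_a)+O(\eta^{2n+2}).\tag{4.3}$$

*Here $\mathrm{Pf}$ is Hadamard's finite part: the constant term, as $\delta\to0$, of the integral over $|\nabla U_a|>\delta$.*

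Together, (4.1) and (4.3) give the v1 equations to any prescribed order. The singularity at the center produces neither logarithms of $\eta$ nor contact terms. The integrals needed up to $\eta^3$ converge absolutely, which justifies the formal expansion used in Ref. 2.

## 5. THE EXPLICIT EQUATIONS AT THE ORDER $\eta^3$

The series for $\mathbf F$ has no dipole term, so that

$$\mathbf F/m_a=G\sum_{b\neq a}m_b\nabla(1/R_{ab})+\text{Newtonian figure terms}.$$

The figure terms contain the quadrupole and higher moments of $e$. We keep them in full. We have $m_b=\bar m_b+\frac12\lambda M_b\mathbf w_b^2$, with $\dot{\bar m}_b=\lambda\,O(\eta^3)$. To the accuracy below, $\bar m_b$ is thus a constant in the monopole term.

In this section $V=\sum GM_b/R_{ab}$, $\mathbf g=\nabla V$ and $W=\frac12\sum GM_bR_{ab}$ are the point-mass fields at $\mathbf z_a$. The derivative $\partial_t$ acts on the $\mathbf z_b$, and $V_b$ is the analogue of $V$ for body $(b)$.

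We write $\simeq$ for equality up to $\lambda[\dot{\mathbf Q}+O(\eta^{7/2})]$, where $\mathbf Q=O(\eta^2)$. This controls the orbits. Suppose that we drop the remainder and keep the same initial and internal data. The resulting error $\lambda\boldsymbol\delta$ on the positions obeys

$$|\dot{\boldsymbol\delta}|\le C\eta^3\int_0^t|\boldsymbol\delta|+C\eta^2,$$

because the derivative of $\mathbf F$ with respect to the centers is $O(\eta^3)$. By Gronwall's lemma, $\boldsymbol\delta=O(\eta^{1/2})$ over the whole orbital interval.

Define

$$\mathbf A=\left(\mathbf w^2-4V-\frac{8\varepsilon_a}{M_a}\right)\mathbf g-(4\,\mathbf w\cdot\mathbf g+2\,\partial_tV)\,\mathbf w+\nabla\partial_t^2W-G\sum_{b\ne a}(\varepsilon_b+M_bV_b)\nabla\frac1{R_{ab}},\tag{5.1}$$

and the internal quantities

$$\mathbf q=\!\int\!\rho U_a\mathbf v,\quad \mathbf d=\tfrac12\!\int\!\rho U_a\mathbf y,\quad Z_{ij}=\!\int\!\rho v^iU_{a,j},\quad \mathbf f=\!\int\!\left[(\rho\mathbf v^2+3p)\nabla U_a+\rho\mathbf v\mathring U_a\right].$$

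**Theorem 3 (arbitrary interior).** *In v2, under (B) alone,*

$$\ddot{\mathbf z}\simeq\frac{\mathbf F}m+\lambda\left\{\mathbf A+G\sum_{b\ne a}(\mathbf d_b\cdot\nabla)\nabla\frac1{R_{ab}}+\frac{\mathbf f-4\dot{\mathbf q}+(2Z^{\mathsf T}-Z-7\dot\varepsilon)\mathbf w}M\right\}.\tag{5.2}$$

For rotating stars we replace sphericity by a hypothesis that allows for flattening, and for tides of the natural quadrupolar and octupolar sizes:

**(R)** *Each zero-order body differs by $O(\eta^3)$ from an isolated equilibrium in rigid rotation $\boldsymbol\omega(t)$, which is axisymmetric and symmetric under $\mathbf y\to-\mathbf y$. Its time derivatives at fixed $\mathbf y$ are $O(\eta^3)$. The parts of its fields and of their time derivatives that break the symmetry $\mathbf y\to-\mathbf y$ are $O(\eta^4)$.*

These bounds are uniform bounds on $\rho$, $p$, $\rho\mathbf v$, $\rho\mathbf v\otimes\mathbf v$, and on $U_a$ with its first two space derivatives. In v1 they also apply to all space derivatives near the critical points. *The rotation rate need not be small.*

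For v1 we need a few more integrals. Evaluate $h$ and its derivative $Dh$ at $\nabla U_a$, let $\perp$ denote the projection orthogonal to $\boldsymbol\omega$, and set

$$H=\int\rho\,h,\qquad K=\int\rho\,(U_a+V)\,h,\qquad \Lambda=-\frac12\int\rho\,(U_a+V)\frac{\mathbf y_\perp\cdot\nabla U_a}{|\nabla U_a|^2},$$

$$k^1=(\mathbf g\cdot\mathbf y)h+(U_a+V)\,Dh\cdot\mathbf g,\qquad \Theta_i=w^jw^k\int\rho\,(k^1_{jk,i}-k^1_{ij,k}).$$

Let $K_\perp$ be the equatorial eigenvalue of $K$.

**Theorem 4 (rotating bodies).** *Under (B) and (R), in v2,*

$$\ddot{\mathbf z}\simeq\frac{\mathbf F}m+\lambda\left\{\mathbf A+\frac{\varepsilon+T}M\,\boldsymbol\omega\wedge\mathbf w\right\},\tag{5.3}$$

*and in v1,*

$$\begin{aligned}\ddot{\mathbf z}\simeq{}&\frac{\mathbf F}m+\lambda\Big\{\nabla\partial_t^2W-(\mathbf w\cdot\mathbf g)\mathbf w+G\sum_{b\ne a}(3\varepsilon_b+M_bV_b)\nabla\frac1{R_{ab}}\Big\}\\&+\frac\lambda M\Big\{-\tfrac23(\varepsilon+T)\mathbf g-2K\mathbf g-(\partial_tV+\mathbf w\cdot\mathbf g)(M+H)\mathbf w\\&\qquad\quad+\boldsymbol\Theta+3K_\perp\,\boldsymbol\omega\wedge\mathbf w+2\Lambda\,\boldsymbol\omega\wedge(\boldsymbol\omega\wedge\mathbf g)\Big\}.\end{aligned}\tag{5.4}$$

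In the following case, no assumption on the shape is needed after the initial time.

**Theorem 5 (nonrotating polytropes).** *In v2, suppose that $p\propto\rho^\gamma$ with $4/3<\gamma<2$. Suppose that each zero-order body starts as a spherical equilibrium $\bar\rho$, with $\mathbf v=0$. Under (B), for small $\eta$ and throughout the orbital interval,*

$$\|\rho-\bar\rho\|_{L^2}+\sqrt T=O(\eta^3),\qquad \ddot{\mathbf z}\simeq\mathbf F/m+\lambda\mathbf A,\tag{5.5}$$

*where the $\varepsilon$'s in $\mathbf A$ are the constant binding energies of the initial spheres.*

## 6. COMPARISON WITH THE EARLIER EQUATIONS, AND THE ROLE OF THE STRUCTURE

For a sphere, $H=M/3$ and $K=(2\varepsilon+MV)/3$. Also, $\boldsymbol\Theta=(M/3-\tau_a)[(\mathbf w\cdot\mathbf g)\mathbf w-\mathbf w^2\mathbf g]+O(\eta^4)$, with the parameter $\tau_a$ of Ref. 2 [Eqs. (A28), (A30) there]. For slow rotation, (5.4) then reproduces Eq. (4.4) of Ref. 2.

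Similarly, (5.3) reproduces the velocity-dependent terms of Ref. 5. The spin coefficient found there is $3\xi_a$, which equals $\varepsilon$ by the identity $-\int\rho\,\mathbf y\cdot\nabla U_a=\varepsilon$. The true coefficient is $\varepsilon+T$. If $\omega$ is of order $\eta^\beta$, the extra term is of order $\eta^{3\beta+1/2}$. It exceeds $\eta^3$ for $1/2<\beta<5/6$, a range allowed in Refs. 2 and 5. Thus the equation of Ref. 5 does not have its stated accuracy for true rotating equilibria.

*The binding energies cannot be absorbed into the masses.* By (5.1), the static attraction of $(a)$ toward $(b)$ in v2 is proportional to

$$\bar m_b\left[1-\frac1{c^2}\left(\frac{8\varepsilon_a}{M_a}+\frac{\varepsilon_b}{M_b}\right)\right].\tag{6.1}$$

A redefinition of the mass of $(b)$ acts in the same way on every attracted body. It removes the second correction, but not the first, as soon as $(b)$ attracts two bodies with different values of $\varepsilon/M$. This is a Nordtvedt effect [11], with parameter 8.

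Ref. 5 concludes instead that these terms can be hidden in the masses. However, the quantity $\delta_b$ of its Eq. (54) depends on $a$. Moreover, the coefficient of $\varepsilon_a/M_a$ is given there as $58/3$, whereas Eqs. (46), (77) and (78) of the same paper give $17/3-41/3=-8$, in agreement with (6.1).

*The self-acceleration cannot be removed by changing the center.* For a single rotating equilibrium in uniform zero-order translation, all remainders in Appendix A.4 vanish. For any rotation rate, we have exactly

$$\ddot{\mathbf z}=\frac{\mathcal C}{Mc^2}\,\boldsymbol\omega\wedge\mathbf w,\qquad \mathcal C_{\rm v2}=\varepsilon+T,\qquad \mathcal C_{\rm v1}=\frac32\int\rho U_a\frac{|\nabla_\perp U_a|^2}{|\nabla U_a|^2}.\tag{6.2}$$

This has the form of the $\alpha_3$ self-acceleration of Nordtvedt and Will [11]. Both coefficients are strictly positive, whatever the equation of state. The resulting displacement grows as $t^2$, whereas a bounded change in the weight (2.2) shifts the center by a bounded amount, as in (3.5).

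These effects are large. For the Earth, $\varepsilon/Mc^2\approx4.6\times10^{-10}$, and (6.1) gives a relative difference of about $3.5\times10^{-9}$ between the accelerations of the Earth and the Moon toward the Sun. The orbital part of $\mathbf w$ in (6.2) gives a sunward term of relative size about $1.5\times10^{-7}$, whatever the velocity of the solar system in the preferred frame. Lunar laser ranging gives $(-0.8\pm1.3)\times10^{-13}$ for a difference of this kind [14]. This is a comparison of orders of magnitude, not a new fit of the data, but it strongly disfavors v2.

## 7. CONCLUSION

The PN equations of the mass centers of the scalar theory have been obtained to every order in $\eta$, for fluid bodies of any shape and internal motion. At the order $\eta^3$, they extend the earlier equations to rapid rotation and show that the internal structure has effects that no redefinition of masses or centers removes.

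The results are statements about solutions of the first PN equations. We have not proved that such solutions exist over orbital times and satisfy (B). Hypothesis (R) remains an assumption for rotating bodies, and convergence of the series is not claimed in v1. As usual, the moments in the Newtonian figure terms must be supplied by the internal problem.

## APPENDIX: Proofs

### A.1 Theorem 1

Put $d\mu=G\rho\rho'\,d^3x\,d^3x'/r$, with both points in body $(a)$. Exchanging the two points gives

$$\begin{aligned}\int\rho\,\mathbf x\,(\mathbf u\cdot\nabla U_a)&=-\frac14\iint(\mathbf x+\mathbf x')\frac{\mathbf n\cdot(\mathbf u-\mathbf u')}r\,d\mu-\frac12\iint\mathbf n(\mathbf n\cdot\mathbf u)\,d\mu\\&=\frac d{dt}\,\frac12\int\rho U_a\mathbf x-\frac12\iint[\mathbf u+\mathbf n(\mathbf n\cdot\mathbf u)]\,d\mu .\end{aligned}\tag{A1}$$

The Newtonian energy equation is $\rho\,D(\frac12\mathbf u^2+\Pi)/Dt=\rho\mathbf u\cdot\nabla U-\operatorname{div}p\mathbf u$. Its integral gives the formula for $\dot m$, since $\dot\varepsilon=\int\rho\mathbf u\cdot\nabla U_a$. Its first moment gives, with (A1),

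$$m\dot{\mathbf z}=\int\rho\mathbf u+\lambda\left\{\int[\rho(\tfrac12\mathbf u^2+\Pi)+p]\mathbf u-\frac12\iint[\mathbf u+\mathbf n(\mathbf n\cdot\mathbf u)]\,d\mu+\int\rho\,\mathbf y\,(\mathbf u\cdot\nabla V)\right\}.\tag{A2}$$

The self part $W_a$ of $W_{\rm tot}$ satisfies

$$\int\rho\nabla\partial_tW_a=-\frac12\iint[\mathbf u-\mathbf n(\mathbf n\cdot\mathbf u)]\,d\mu,\qquad\int\rho(\mathbf u\cdot\nabla)\nabla\partial_tW_a=0 .\tag{A3}$$

The second integral vanishes because $u^ju'^k\partial_{ijk}r$ is odd under the exchange of the points.

Now integrate (2.1) over the body. The Newtonian self-force of $\sigma$ vanishes. Since $\sigma=e+\lambda\chi$, its external force is $\mathbf F+\lambda\int(\chi\nabla V+\rho\nabla B)$. Also,

$$\int\rho\nabla\partial_t^2W_{\rm tot}=\frac d{dt}\int\rho\nabla\partial_tW_{\rm tot}-\int\rho(\mathbf u\cdot\nabla)\nabla\partial_tW_{\rm tot}.$$

Hence (3.3) holds for $\mathbf P=\int\boldsymbol\pi-\lambda\int\rho\nabla\partial_tW_{\rm tot}$. Insert (A2) and (A3) in this expression. The terms in $\mathbf n(\mathbf n\cdot\mathbf u)$ cancel, leaving $\iint\mathbf u\,d\mu=\int\rho U_a\mathbf u$. This gives (3.2). ∎

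### A.2 Theorem 2

(a) The Taylor coefficients of $(1-2xs+s^2)^{-1/2}$ are the Legendre polynomials $P_l(x)$. Those of $(1-2xs+s^2)^{1/2}$ are $1$, $-x$ and $(P_{l-2}-P_l)/(2l-1)$. All are bounded by 1 for $|x|\le1$. Thus any $l$-th derivative of $R^\nu$ in a single unit direction is bounded by $l!\,R^{\nu-l}$.

The same bound holds for mixed derivatives, by Banach's theorem that a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. The $l$-th term of (4.1) is therefore at most $\frac{(l+j)!}{l!}\theta^lR^{\nu-j}\int|f'|$. To sum over $l=n+1+i$, use

$$\frac{(n+1+i+j)!}{(n+1+i)!}\le\frac{(n+1+j)!}{(n+1)!}\binom{i+j}j .$$

This gives (4.2).

In v2, the integrands of (3.2) and (3.3) are polynomials in the fields (3.4) and their derivatives, so the series may be multiplied and integrated term by term. The series may also be differentiated with respect to the centers. This allows $\mathbf F$ to be expanded about the PN centers.

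(b) Use a partition of unity. Away from the critical points of $U_a$, (4.3) is Taylor's formula, because $\nabla V$ and all its derivatives are $O(\eta^2)$.

Near a critical point, take $\mathbf X=\nabla U_a$ as coordinates, and let $\boldsymbol\zeta(\mathbf X)=\nabla V$. The integral becomes $\mathcal G(1)$, where

$$\mathcal G(s)=\int\tilde f(\mathbf X)\,\Psi(\mathbf X+s\boldsymbol\zeta(\mathbf X))\,d^3X$$

and $\tilde f$ is smooth with compact support. For small $\eta$, the map $\mathbf X\mapsto\mathbf X+s\boldsymbol\zeta$ is a diffeomorphism. Changing variables gives $\mathcal G(s)=\int\Psi\,\tilde f_s$, where $\tilde f_s$ is smooth in $s$ and in the position. As $\Psi$ is locally integrable, $\mathcal G$ is smooth. Testing $\tilde f_s$ against smooth functions shows that

$$\frac{\mathcal G^{(l)}(0)}{l!}=(-1)^l\sum_{|\alpha|=l}\frac1{\alpha!}\int\Psi\;\partial^\alpha(\tilde f\,\boldsymbol\zeta^\alpha).\tag{A4}$$

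The same formula at a general $s$, with $\tilde f$ and $\boldsymbol\zeta$ transported by the diffeomorphism, gives $\mathcal G^{(n+1)}(s)=O(\eta^{2n+2})$.

It remains to integrate (A4) by parts on $|\mathbf X|>\delta$. Each boundary term contains a normal component, a smooth factor, and a derivative of $h$ of some order $l'$. That derivative is homogeneous of degree $-l'$ and has parity $(-1)^{l'}$. A Taylor monomial of degree $i$ in the smooth factor contributes $\delta^{2-l'+i}$ times an angular integral. When the exponent is zero, the angular integrand has parity $(-1)^{1+l'+i}=-1$, so the integral vanishes.

The boundary terms thus consist of negative powers of $\delta$ and terms that tend to zero. Hence (A4) equals the finite part in (4.3). ∎

### A.3 Theorem 3

We have $V=O(\eta)$, $\mathbf g=O(\eta^2)$ and $\dot{\mathbf w}=\mathbf g+O(\eta^4)$. Along the orbit, each time derivative of a point-mass field gains a factor $\eta^{3/2}$. Applying (4.1), with $\int\rho\mathbf y=\int\rho\mathbf v=0$, gives

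$$\mathbf P=m\dot{\mathbf z}+\lambda\left[(8\varepsilon+3MV)\mathbf w+4\mathbf q-M\nabla\partial_tW+O(\eta^2)\right],$$

$$\begin{aligned}\dot{\mathbf P}=\mathbf F+\lambda\Big\{&\mathbf f_{\rm self}+M\left[(\mathbf w^2-V)\mathbf g+\nabla B+\mathbf w\,\partial_tV-(\mathbf w\cdot\nabla)\nabla\partial_tW\right]\\&+(2T+3\mathcal P-\varepsilon)\mathbf g+(\mathbf D\cdot\nabla)\mathbf g+O(\eta^{7/2})\Big\}.\end{aligned}\tag{A5}$$

Here $\mathbf D=\int(\rho\mathbf v^2+3p)\mathbf y-\mathbf d$, and

$$\nabla B=-G\sum_{b\neq a}(\varepsilon_b+M_bV_b-\mathbf d_b\cdot\nabla)\nabla(1/R_{ab})+O(\eta^4).$$

Since $\partial_tU_a=\mathring U_a-\mathbf w\cdot\nabla U_a$, $\int\rho\nabla U_a=0$ and $\int\rho\mathring U_a=\dot\varepsilon$, the self-force is

$$\mathbf f_{\rm self}\equiv\int\left[(\rho\mathbf u^2+3p)\nabla U_a+\rho\mathbf u\,\partial_tU_a\right]=\mathbf f+(\dot\varepsilon+2Z^{\mathsf T}-Z)\mathbf w .$$

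Euler's equation gives two virial identities:

$$\frac d{dt}\int\rho\,\mathbf y\cdot\mathbf v=2T+3\mathcal P-\varepsilon+O(\eta^3),\qquad \frac d{dt}\int\rho\left[\mathbf y(\mathbf y\cdot\mathbf v)-\tfrac12\mathbf y^2\mathbf v\right]=\mathbf D+O(\eta^3).$$

For the second, use the test field $\xi^j=y^iy^j-\frac12\mathbf y^2\delta^{ij}$. Its symmetrized gradient is $y^i\delta_{jk}$. Also $(\boldsymbol\xi-\boldsymbol\xi')\cdot(\mathbf y-\mathbf y')=\frac12(y+y')^i r^2$, so that $\int\rho\,\boldsymbol\xi\cdot\nabla U_a=-d^i$.

The two integrals on the left are bounded. The last line of (A5) is therefore of the form $\dot{\mathbf Q}+O(\eta^{7/2})$, with $\mathbf Q=O(\eta^2)$. Finally, differentiate the expression of $\mathbf P$, using $\dot m=\lambda[M\mathbf w\cdot\mathbf g+O(\eta^3)]$ and $\dot V=\partial_tV+\mathbf w\cdot\mathbf g$. This gives (5.2). ∎

### A.4 Theorem 4

Write $\Omega\mathbf y=\boldsymbol\omega\wedge\mathbf y$. The tensor virial identity for the equilibrium is

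$$-\int\rho\,y^iU_{a,j}=\int\rho v^iv^j+\mathcal P\delta_{ij}.$$

Its trace gives $\varepsilon=2T+3\mathcal P$, and its equatorial eigenvalue is $T+\mathcal P=(\varepsilon+T)/3$.

*Version v2.* By parity, $\mathbf f$, $\mathbf q$ and $\mathbf d$ are $O(\eta^4)$. Moreover $\dot\varepsilon=O(\eta^3)$ and $Z=-\frac13(\varepsilon+T)\Omega+O(\eta^3)$. Thus (5.2) reduces to (5.3).

*Version v1.* By Theorem 2(b), we may substitute $k=k^0+k^1+k^2+O(\eta^4)$ in the integrals. Here $k^0=(U_a+V)h$. Up to the symmetry-breaking parts allowed by (R), $k^0$ is even in $\mathbf y$, $k^1=O(\eta^2)$ is odd, and $k^2=O(\eta^3)$ is even. The proof of Theorem 2(b), with $n=0$, also shows that these integrals are Lipschitz in the internal fields. We may therefore use parity up to $O(\eta^4)$, and the equilibrium fields up to $O(\eta^3)$.

First,

$$\mathbf P=m\dot{\mathbf z}+\lambda\left[(4\varepsilon+MV+2K)\mathbf w-M\nabla\partial_tW+O(\eta^2)\right],\qquad\dot K=\dot VH+O(\eta^3).$$

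In (3.3), up to $O(\eta^4)$, we have $\int\chi\nabla V=(3\varepsilon+MV)\mathbf g$ and $\nabla B=G\sum(3\varepsilon_b+M_bV_b)\nabla(1/R_{ab})$. Since $\operatorname{tr}k=U$, the pressure contributes $\mathcal P\mathbf g$. The term in $W$ is as in A.3. With $\partial_tk=\mathring k-(\mathbf w\cdot\nabla)k$, what remains is

$$\int\rho\left[u^j\mathring k_{ij}+w^jw^k(k_{jk,i}-k_{ij,k})+w^jv^k(2k_{jk,i}-k_{ik,j})+v^jv^kk_{jk,i}\right].$$

We evaluate the four terms up to $O(\eta^{7/2})$.

1. In the first, the part in $\mathbf v$ vanishes by parity. The part in $\mathbf w$ is $\dot VH\mathbf w$.
2. In the second, only $k^1$ contributes. It gives $\boldsymbol\Theta$.
3. In the third, only $k^0$ contributes. Axisymmetry gives $k^0\mathbf v=0$, hence $v^kk^0_{jk,i}=-(k^0\Omega)_{ji}$. The result is $(2\Omega K+K\Omega)\mathbf w=3K_\perp\boldsymbol\omega\wedge\mathbf w$.
4. In the fourth, only $k^1$ contributes. We have $k^1\mathbf v=(U_a+V)(\mathbf v\cdot\mathbf g)\nabla U_a/|\nabla U_a|^2$, so $\mathbf v\cdot k^1\mathbf v=0$. Differentiating the latter identity gives $v^jv^k\nabla k^1_{jk}=2\Omega k^1\mathbf v$. Its integral against $\rho$ is $2\Lambda\,\boldsymbol\omega\wedge(\boldsymbol\omega\wedge\mathbf g)$.

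Differentiating $\mathbf P$ as in A.3, and using $\mathcal P-\varepsilon=-\frac23(\varepsilon+T)$, gives (5.4). ∎

### A.5 Theorem 5

Let $\Gamma(\rho)=p/(\gamma-1)$ and $\varphi=\rho-\bar\rho(\mathbf y)$. The function $\varphi$ has zero mass and zero dipole moment. Put

$$\mathcal D=\int\left[\Gamma(\rho)-\Gamma(\bar\rho)-\Gamma'(\bar\rho)\varphi\right].$$

Since $\rho$ is bounded and $\gamma<2$, we have $\|\varphi\|_{L^2}^2\le C\mathcal D$.

The equilibrium satisfies $\Gamma'(\bar\rho)=(\bar U-\bar U_s)_+$, where $\bar U_s$ is the surface value of its potential $\bar U$. With $E=\int\Gamma(\rho)-\varepsilon$ and $U_\varphi=\mathrm{N.P.}[\varphi]$, it follows that

$$E-\bar E=\mathcal D+\int(\bar U_s-\bar U)_+\varphi-\frac12\int\varphi U_\varphi .\tag{A6}$$

The middle term is nonnegative, because $\varphi\ge0$ outside the equilibrium sphere.

We use the following linear stability result [12, Theorem 1.2 and Sects. 3.4, 3.6]. *For $4/3<\gamma<2$, the form $\int\Gamma''(\bar\rho)\psi^2-\int\psi U_\psi$ is nonnegative on the functions $\psi$ of zero mass supported in the equilibrium sphere, and among these it vanishes only on the span of the $\partial_i\bar\rho$.*

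*Step 1: $E-\bar E\ge c_1\mathcal D$ for small $\mathcal D$, with $c_1>0$.* Otherwise there is a sequence with $\mathcal D_n\to0$ and $E_n-\bar E\le\mathcal D_n/n$. A subsequence of $\psi_n=\varphi_n/\sqrt{\mathcal D_n}$ converges weakly in $L^2$ to some $\psi$, which has zero mass and zero dipole moment.

The operator N.P. is compact on a bounded ball. Dividing (A6) by $\mathcal D_n$ thus shows that $\frac12\int\psi U_\psi\ge1$, and that $\psi$ vanishes outside the sphere. On the other hand, a subsequence of $\varphi_n$ tends to zero uniformly outside sets of arbitrarily small measure. Taylor's formula and weak lower semicontinuity then give $\frac12\int\Gamma''(\bar\rho)\psi^2\le1$.

So $\psi$ is a nonzero combination of the $\partial_i\bar\rho$. This contradicts the vanishing of its dipole moment.

*Step 2: the energy estimate.* Let $\tilde V$ be the external potential minus its Taylor polynomial of degree one at the center. It is $O(\eta^3)$, and its time derivative at fixed $\mathbf y$ is $O(\eta^{9/2})$. Both are harmonic and vanish at the center, so both have zero integral against $\bar\rho$. Hence

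$$\frac d{dt}(T+E)=\int\rho\,\mathbf v\cdot\nabla\tilde V=\frac d{dt}\int\varphi\tilde V-\int\varphi\,\mathring{\tilde V}.$$

Integrating over a time at most $t_*\eta^{-3/2}$ gives $T+c_1\mathcal D\le C\eta^3\sup\sqrt{\mathcal D}$, as long as $\mathcal D$ is small. By continuity, $T+\mathcal D=O(\eta^6)$ on the whole interval. Therefore $\mathbf q$, $\mathbf d$, $Z$, $\dot\varepsilon=\operatorname{tr}Z$ and $\varepsilon-\bar\varepsilon$ are all $O(\eta^3)$.

*Step 3: the self-force.* The terms of $\mathbf f$ that contain $\mathbf v$ are $O(T)$, because $\nabla U_a$ is bounded and $\|\mathring U_a\|_{L^2}\le C\|\rho\mathbf v\|_{L^2}$ on the ball. It remains to treat $\int p\nabla U_a$.

Let $\varpi=\bar p/\bar\rho$ in the equilibrium sphere and $\varpi=0$ outside. In the sphere, $\nabla\varpi=(1-1/\gamma)\nabla\bar U$. Write $p=\bar p+\gamma\varpi\varphi+p_2$, where $p_2\ge0$ and $\int p_2=(\gamma-1)\mathcal D$. Substitution gives

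$$\int p\nabla U_a-\int(\rho\varpi\nabla U_a+p\nabla\varpi)=(\gamma-1)\int\varpi\varphi\nabla U_\varphi+\int p_2\nabla(U_a-\varpi)=O(\eta^6).$$

Multiplying Euler's equation by $\varpi$ and integrating gives

$$\frac d{dt}\int\rho\varpi\mathbf v=\int(\rho\varpi\nabla U_a+p\nabla\varpi)+\int\rho\mathbf v(\mathbf v\cdot\nabla\varpi)+\int\rho\varpi\nabla\tilde V+O(\eta^4).$$

The last two integrals are $O(\eta^6)$, since $\int\bar\rho\varpi\nabla\tilde V=0$. Thus $\mathbf f$ is the time derivative of a vector of size $O(\eta^3)$, up to $O(\eta^4)$. Equation (5.2) now reduces to (5.5). ∎
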